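\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\SBVh}{SBV^{\frac12}(\R^d)}

\begin{document}

\title[Optimal Robin partitions: a short proof]{A short proof of the existence of optimal partitions for Robin Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bucur, Fragal\`a and Giacomini: the sum of the first Robin eigenvalues attains its minimum among $k$-tuples of disjoint open subsets of a bounded Lipschitz set whose boundaries are rectifiable and of finite measure. The regularity part of the proof uses only textbook facts on functions of bounded variation.
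\end{abstract}
\maketitle

\section{Introduction}

Fix a nonempty bounded open set $D\subset\R^d$ with Lipschitz boundary, an integer $k\ge1$ and a parameter $\beta>0$. This note concerns the optimal partition problem
\[
(P)\qquad \inf\Big\{\sum_{i=1}^k\lambda_1(\Om_i,\beta)\ :\ (\Om_1,\dots,\Om_k)\in\mathcal A(D)\Big\},
\]
where $\lambda_1(\cdot,\beta)$ is the first eigenvalue of the Robin Laplacian.

For Dirichlet conditions, optimal partitions were first found among quasi-open sets \cite{BBH}, and later among open sets \cite{CTV,CL}. The Robin eigenvalue is not monotone under inclusion, and its minimization leads to a free discontinuity problem, an approach developed by Bucur and Giacomini \cite{BG10,BG15,BG16}. Problem $(P)$ was solved in this framework by Bucur, Fragal\`a and Giacomini \cite{BFG18}.

Their class $\mathcal A(D)$ consists of the $k$-tuples of pairwise disjoint open sets $\Om_i\subset D$ such that $\partial\Om_i$ is countably $\Hs$-rectifiable and $\Hs(\partial\Om_i)<+\infty$. For such a set $\Om$ one puts
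\begin{equation}\label{f:lambda}
\begin{gathered}
\lambda_1(\Om,\beta):=\inf\Big\{\frac{Q_\Om(w)}{\int_\Om w^2\,dx}\ :\ w\in H^1(\Om)\cap L^\infty(\Om),\ w\ne0\Big\},\\
Q_\Om(w):=\int_\Om|\nabla w|^2\,dx+\beta\int_{\partial\Om}\big[(w^+)^2+(w^-)^2\big]\,d\Hs .
\end{gathered}
\end{equation}
Here $w$ is extended by zero, $w^\pm$ are its traces on the two sides of $\partial\Om$, and $\inf\emptyset=+\infty$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{BFG18}]\label{t:main}
With $\mathcal A(D)$ and $\lambda_1$ as above, the infimum in $(P)$ is attained.
\end{theorem}

As in \cite{BFG18}, we first minimize over functions. For $w$ in the space $\SBVh$ recalled in Section~\ref{s:prel}, let
\[
Q(w):=\int_{\R^d}|\nabla w|^2\,dx+\beta\int_{J_w}\big[(w^+)^2+(w^-)^2\big]\,d\Hs .
\]
Let $\mathcal F(D)$ be the set of $k$-tuples of nonzero functions $u_i\in\SBVh$ that vanish a.e.\ outside $D$ and satisfy $u_iu_j=0$ a.e.\ for $i\neq j$. The relaxed problem is
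\[
(\overline P)\qquad \Lambda:=\inf\Big\{\sum_{i=1}^k\frac{Q(u_i)}{\int_{\R^d}u_i^2\,dx}\ :\ (u_1,\dots,u_k)\in\mathcal F(D)\Big\}.
\]
The difficulty is to show that a solution of $(\overline P)$ comes from open sets. For this, \cite{BFG18} uses the $L^\infty$ estimate and the Robin Faber--Krahn inequality of \cite{BG15}, the iteration scheme of \cite{BG16}, a density estimate for each phase, and the Bucur--Luckhaus theorem on almost-quasi minimizers \cite{BL}, which rests on a monotonicity formula. The later paper \cite{BFG21} covers a wider class of multiphase problems through a multiphase monotonicity formula and a Sobolev extension theorem on spheres. We use none of these results. The proof, given in Section~\ref{s:proof}, keeps the outline of \cite{BFG18}; the changes are in Steps II and IV.

\begin{itemize}
\item[I.] \emph{Existence in $\mathcal F(D)$.} This is the direct method, with the compactness theorem of \cite{BG10}.
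\smallskip
\item[II.] \emph{Upper and lower bounds.} We cut out of a phase some of the points where $a<u_i<4a$. By homogeneity, the resulting estimate does not depend on $a$. It shows that if this range of values occupies a small volume, then its middle third occupies none. Letting $a\to0$ and $a\to+\infty$ gives both bounds at once.
\smallskip
\item[III.] \emph{$SBV$ regularity.} This follows immediately from the bounds.
\smallskip
\item[IV.] \emph{Essential closedness of the jump set.} We prove a single decay lemma for the total energy of all phases. In a ball of small energy, at most one phase occupies a substantial volume. So one-phase competitors suffice, and contacts between phases need no separate analysis. Compactness of the blow-ups comes from an explicit truncation and the ordinary Poincar\'e inequality in $BV$.
\smallskip
\item[V.] \emph{Identification of an optimal $k$-tuple.} The cells are unions of connected components of the set where the energy has zero density.
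\end{itemize}

Several ideas in Steps II and IV are borrowed. Lower bounds obtained by cutting out small values go back to \cite{BL}. The idea of emptying an interval of values by a De Giorgi iteration is used for the lower bound in \cite{BG16,BFG18}. For energies with a volume term, Caffarelli and Kriventsov \cite{CK} gave a simpler proof of the lower bound by a differential inequality; see also Nahon \cite{N}, who treats vector-valued Robin problems. Step IV follows the blow-up scheme of De Giorgi, Carriero and Leaci \cite{DCL}, including truncation around a median. A multiphase version of their theorem is proved in \cite{BFG19}, and \cite{FLS} shows that their scheme tolerates surface densities that are merely bounded above and away from zero.

\section{Preliminaries}\label{s:prel}

\subsection{Basic notation}
We write $B_\rho(x)$ for an open ball, $|E|$ for Lebesgue measure, $\1_E$ for a characteristic function, $\partial^*E$ for the reduced boundary, and $e_1,\dots,e_k$ for the canonical basis of $\R^k$. The value of a constant $C$ may change from line to line.

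\subsection{Functions of bounded variation}
For $w\in BV$, the symbols $\nabla w$ and $J_w$ denote the approximate gradient and the jump set. The set $J_w$ is countably $\Hs$-rectifiable, and $w$ has an approximate limit at $\Hs$-a.e.\ point outside it. On any oriented countably $\Hs$-rectifiable set, the one-sided traces $w^\pm$ exist $\Hs$-a.e. They are the two jump values on $J_w$, and both equal the approximate limit elsewhere. We label them by side, not by size. If $w\in SBV$, then
\[
|Dw|(A)=\int_A|\nabla w|\,dx+\int_{A\cap J_w}|w^+-w^-|\,d\Hs .
\]
We use the following standard facts, all found in \cite{AFP}.

\begin{itemize}
\item[(a)] \emph{Chain rule.} If $w\in SBV$ and $g$ is $L$-Lipschitz with $g(0)=0$, then $g(w)\in SBV$, $J_{g(w)}\subset J_w$ up to an $\Hs$-null set, $g(w)^\pm=g(w^\pm)$ and $|\nabla g(w)|\le L|\nabla w|$. Products of bounded $SBV$ functions are in $SBV$.

\item[(b)] \emph{Coarea formula.} If $0\le w\in SBV(\R^d)$, then $\{w>t\}$ has finite perimeter for a.e.\ $t>0$, and $\int_0^\infty\Hs(A\cap\partial^*\{w>t\})\,dt=|Dw|(A)$ for every Borel set $A$.

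\item[(c)] \emph{Embeddings.} For $w\in BV(\R^d)$ with bounded support,
\[
\int_{\R^d}|w|\,dx\le C\,|\{w\ne0\}|^{1/d}\,|Dw|(\R^d).
\]
The embedding $BV(B_1)\subset L^1(B_1)$ is compact. A \emph{median} of $w$ in a ball is a number $m$ such that each of $\{w>m\}$ and $\{w<m\}$ fills at most half of the ball. A median minimizes $c\mapsto\int|w-c|$, so Poincar\'e's inequality gives $\int_{B_1}|w|\,dx\le C|Dw|(B_1)$ whenever $0$ is a median of $w$ in $B_1$.

\item[(d)] \emph{Densities} \cite[Theorem 2.56]{AFP}. Let $\mu$ be a finite Borel measure, $A$ a Borel set, $\tau>0$ and $\Theta(x):=\limsup_{\rho\to0}\rho^{1-d}\mu(B_\rho(x))$. If $\Theta\ge\tau$ on $A$, then $\tau\Hs(A)\le C\mu(A)$. If $\Theta\le\tau$ on $A$, then $\mu(A)\le C\tau\Hs(A)$. Here $C$ depends only on $d$.

\item[(e)] \emph{Extension by zero} \cite[Proposition 4.4]{AFP}. If $\Om$ is bounded and open, $\Hs(\partial\Om)<+\infty$ and $w\in H^1(\Om)\cap L^\infty(\Om)$, then the extension of $w$ by zero lies in $SBV(\R^d)$ and $\Hs(J_w\setminus\partial\Om)=0$.
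\end{itemize}

\subsection{The space $\SBVh$}
This is the set of nonnegative functions $w$ with $w^2\in SBV(\R^d)$. One sets $J_w:=J_{w^2}$ and $w^\pm:=\sqrt{(w^2)^\pm}$. The approximate gradient $\nabla w$ equals $\nabla(w^2)/(2w)$ on $\{w>0\}$ and vanishes a.e.\ elsewhere. Bounded nonnegative $SBV$ functions belong to this space. Fact (a) holds for $w\in\SBVh$ whenever $g$ vanishes near $0$, because $s\mapsto g(\sqrt s)$ is then Lipschitz.

The only result we need beyond textbooks is the one-phase compactness theorem of Bucur and Giacomini.

\begin{theorem}[{\cite[Theorem 2]{BG10}}; Theorem 3.3 in the preprint]\label{t:comp}
Let $w_n\in\SBVh$ satisfy $\sup_n\big(Q(w_n)+\int_{\R^d}w_n^2\,dx\big)<+\infty$. Then a subsequence converges in $L^2_{\rm loc}(\R^d)$ to some $w\in\SBVh$, and along this subsequence $Q(w)\le\liminf_nQ(w_n)$.
\end{theorem}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

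\subsection{Existence in $\mathcal F(D)$}

\begin{proposition}
The infimum in $(\overline P)$ is finite and attained.
\end{proposition}

\begin{proof}
The characteristic functions of $k$ disjoint balls in $D$ show that $\Lambda<+\infty$. Take a minimizing sequence whose components have unit $L^2$ norm, and apply Theorem~\ref{t:comp} to each component. Since $D$ is bounded, the convergence holds in $L^2(\R^d)$. The limits therefore have unit norm, vanish outside $D$ and have zero pairwise products. By lower semicontinuity they form a minimizer.
\end{proof}

From now on $u=(u_1,\dots,u_k)$ is a fixed solution of $(\overline P)$ with $\int_{\R^d}u_i^2\,dx=1$ for all $i$. We put $\lambda_i:=Q(u_i)$, so that $\Lambda=\sum_i\lambda_i$.

\subsection{Upper and lower bounds}

\begin{lemma}\label{l:window}
There is $\delta>0$ such that, for every $i$ and every $a>0$,
\[
|\{a<u_i<4a\}|\le\delta\quad\Longrightarrow\quad|\{2a\le u_i\le3a\}|=0 .
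\]
\end{lemma}

\begin{proof}
Put $w:=u_i/a$. In this proof $C$ depends only on $d,\beta,\Lambda$. Any nonzero $v\in\SBVh$ that vanishes on $\{w=0\}$ can replace $u_i$ in $(\overline P)$. Hence, for these $v$ and trivially for $v=0$,
\begin{equation}\label{f:inner}
Q(v)-\lambda_i\int_{\R^d}v^2\,dx\ \ge\ 0\ =\ Q(w)-\lambda_i\int_{\R^d}w^2\,dx .
\end{equation}
Let $g:\R\to[0,1]$ be $L$-Lipschitz, with $L\ge1$, and vanish outside $(1,4)$. Set $\varphi:=g(w)\in SBV(\R^d)$ and $V:=|\{\varphi>0\}|$. We claim that
\begin{equation}\label{f:degiorgi}
\int_{\R^d}\varphi^2\,dx\le CL^2V^{1+1/d}.
\end{equation}

For a.e.\ $t>0$, the set $E_t:=\{\varphi^2>t\}$ has finite perimeter, and $(\varphi^\pm)^2\ne t$ holds $\Hs$-a.e.\ on the $\sigma$-finite set $J_w$. For such $t$ let $v:=w\1_{\R^d\setminus E_t}$. Since $1<w<4$ on $E_t$, we have $v^2=w^2-\min\{w^2,16\}\1_{E_t}\in SBV(\R^d)$. Up to $\Hs$-null sets, the traces of $v$ are as follows.
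\begin{itemize}
\item On either side of $J_w$, we have $v^\pm=w^\pm$ if $(\varphi^\pm)^2<t$. If $(\varphi^\pm)^2>t$, then $v^\pm=0$, whereas $w^\pm\ge1$.
\item Outside $J_w$, the function $v$ jumps only on $\partial^*E_t$. There one trace is $0$ and the other is at most $4$.
\end{itemize}
Therefore \eqref{f:inner} gives
\[
\int_{E_t}|\nabla w|^2\,dx+\beta\sum_\pm\Hs\big(J_w\cap\{(\varphi^\pm)^2>t\}\big)\le16\Lambda|E_t|+16\beta\,\Hs(\partial^*E_t\setminus J_w).
\]
Integrate over $t\in(0,1)$ and apply (b) to $\varphi^2$. In terms of
\[
X:=\int_{\R^d}\varphi^2|\nabla w|^2\,dx<+\infty,\qquad Y:=\int_{J_w}\big[(\varphi^+)^2+(\varphi^-)^2\big]\,d\Hs,
\]
and since $\int|\nabla(\varphi^2)|\,dx\le2L\int\varphi|\nabla w|\,dx\le2L\sqrt{VX}$, we obtain
\[
X+\beta Y\le16\Lambda V+32\beta L\sqrt{VX}.
\]
Young's inequality yields $X+Y\le CL^2V$. Thus $|D(\varphi^2)|(\R^d)\le2L\sqrt{VX}+Y\le CL^2V$, and \eqref{f:degiorgi} follows from (c).

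Now let $I_n:=(2-2^{-n},3+2^{-n})$ and $V_n:=|\{w\in I_n\}|$ for $n\ge0$. Choose $g$ equal to $1$ on $I_{n+1}$ and to $0$ outside $I_n$, with $L=2^{n+1}$. Then \eqref{f:degiorgi} gives
\[
V_{n+1}\le C_0\,4^nV_n^{1+1/d},\qquad C_0=C_0(d,\beta,\Lambda).
\]
Define $\delta$ by $C_0\delta^{1/d}=4^{-d}$. If $V_0=|\{1<w<4\}|\le\delta$, then $V_n\le4^{-dn}\delta$ by induction. Hence $|\{2\le w\le3\}|=0$.
\end{proof}

\begin{proposition}\label{p:bounds}
There are $0<\alpha<M$ such that $u_i\in\{0\}\cup[\alpha,M]$ a.e., for every $i$.
\end{proposition}

\begin{proof}
Since $|D|<+\infty$, dominated convergence shows that $|\{a<u_i<4a\}|\to0$ both as $a\to0$ and as $a\to+\infty$. By Lemma~\ref{l:window}, the set $\{2a\le u_i\le3a\}$ is null for all sufficiently small and all sufficiently large $a$. Take the union over the rational values of $a$ in these two ranges.
\end{proof}

\subsection{$SBV$ regularity and the energy measure}
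By Proposition~\ref{p:bounds}, $u_i$ is a Lipschitz function of $u_i^2$, so $u_i\in SBV(\R^d)$. Let $J:=\bigcup_iJ_{u_i}$ and define
\[
\mu(A):=\sum_{i=1}^k\Big(\int_A|\nabla u_i|^2\,dx+\beta\int_{A\cap J_{u_i}}\big[(u_i^+)^2+(u_i^-)^2\big]\,d\Hs\Big).
\]
This is a Borel measure of total mass $\Lambda$. At a jump point of $u_i$, one of the two traces is at least $\alpha$. Hence
\begin{equation}\label{f:jump}
\beta\alpha^2\,\Hs(J\cap A)\le\mu(A)\qquad\text{for every Borel set }A,
\end{equation}
and in particular $\Hs(J)<+\infty$. In the rest of the proof, $C$ may also depend on $k,\alpha,M$.

\subsection{Essential closedness of the jump set}
We compare $u$ with competitors that have a single phase inside a ball.

\begin{lemma}[\bf One-phase comparison]\label{l:comp}
Let $B_s\subset B_t\subset D$ be concentric balls with $0<s<t$. For every $i$ and every $f\in SBV(B_t)$,
\[
\mu(B_s)\le\int_{B_t}|\nabla f|^2\,dx+C\,\Hs(J_f)+\frac{C}{t-s}\,\big|\{u\ne fe_i\}\cap(B_t\setminus B_s)\big|+Ct^d .
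\]
\end{lemma}

\begin{proof}
Truncating $f$ at the levels $0$ and $M$ does not increase the right-hand side, so we assume $0\le f\le M$. For $r\in(s,t)$, let $v:=fe_i$ in $B_r$ and $v:=u$ elsewhere. Then $\int v_j^2\,dx\ge1-M^2|B_r|$ for every $j$, and so
\[
(1-M^2|B_r|)\,\Lambda\le\sum_jQ(v_j).
\]
Indeed, either the left-hand side is nonpositive, or $v\in\mathcal F(D)$ and the definition of $\Lambda$ applies.

For a.e.\ $r$, $\Hs$-almost every point of $\partial B_r$ is a Lebesgue point of both $u$ and $f$. At such a point $v$ can jump only if the Lebesgue values of $u$ and $fe_i$ differ. All traces are bounded by $M$, so
\[
\sum_jQ(v_j)\le\mu(\R^d\setminus B_r)+\int_{B_t}|\nabla f|^2\,dx+C\,\Hs(J_f)+C\,\Hs\big(\{u\ne fe_i\}\cap\partial B_r\big).
\]
Combine the two inequalities, use $\Lambda-\mu(\R^d\setminus B_r)=\mu(B_r)\ge\mu(B_s)$, and average over $r\in(s,t)$.
\end{proof}

Set $\theta(x,\rho):=\rho^{1-d}\mu(B_\rho(x))$.

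\begin{lemma}[\bf Decay]\label{l:decay}
There is $\e>0$ such that, whenever $B_\rho(x)\subset D$,
\[
\frac\rho\e\le\theta(x,\rho)\le\e\quad\Longrightarrow\quad\theta\Big(x,\frac\rho2\Big)\le\frac23\,\theta(x,\rho).
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are balls $B_{\rho_n}(x_n)\subset D$ on which the conclusion fails, while $\theta_n:=\theta(x_n,\rho_n)\to0$ and $\rho_n/\theta_n\to0$. In particular $\rho_n\to0$. Balls without a specified centre are now centred at $0$, and we pass to subsequences freely. The probability measures
\[
\mu_n(A):=\frac{\mu(x_n+\rho_n(A\cap B_1))}{\theta_n\rho_n^{d-1}}
\]
converge weakly to a measure $\mu_\infty$ on $\overline B_1$. The failure of the conclusion reads
\begin{equation}\label{f:contra}
\mu_n(B_{1/2})>\tfrac43\,2^{-d}.
\end{equation}

\smallskip\noindent\emph{Compactness.}
Let $m_{n,j}\ge0$ be the smallest median of $u_j$ in $B_{\rho_n}(x_n)$. If $m_{n,j}>0$, then $\{u_j>0\}$ fills more than half of the ball, and this can happen for at most one $j$. We may thus fix $i$ such that $m_{n,j}=0$ for all $j\ne i$ and all $n$. For $y\in B_1$ define
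\[
z_{n,j}(y):=\frac{u_j(x_n+\rho_ny)-m_{n,j}}{\sqrt{\theta_n\rho_n}},\quad\text{truncated at the levels }\pm\theta_n^{-1/2}.
\]
By scaling and \eqref{f:jump}, for every Borel set $A\subset B_1$,
\begin{equation}\label{f:scaled}
\int_A|\nabla z_{n,j}|^2\,dy\le\mu_n(A),\qquad\Hs(J_{z_{n,j}}\cap A)\le C\theta_n\,\mu_n(A).
\end{equation}
The function $p_{n,j}:=z_{n,j}|z_{n,j}|$ has $0$ as a median, and its jumps have size at most $2/\theta_n$. So (c) and \eqref{f:scaled} give
\[
\|z_{n,j}\|_{L^2}^2=\|p_{n,j}\|_{L^1}\le C|Dp_{n,j}|(B_1)\le C\big(\|z_{n,j}\|_{L^2}+1\big).
\]
Hence $p_{n,j}$ is bounded in $BV(B_1)$, and we may assume that it converges in $L^1(B_1)$. Since $|a-b|^2\le2\,\big|a|a|-b|b|\big|$ for real $a,b$, each sequence $z_{n,j}$ converges in $L^2(B_1)$. This has two consequences.

First, consider the set $G_n:=\bigcup_j\{|z_{n,j}|=\theta_n^{-1/2}\}$ where some truncation is active. It satisfies $|G_n|/\theta_n\le\sum_j\int_{G_n}z_{n,j}^2\,dy$. The right-hand side is bounded, so $|G_n|\to0$. By strong $L^2$ convergence the right-hand side then tends to zero, that is,
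\begin{equation}\label{f:bad}
|G_n|/\theta_n\to0 .
\end{equation}
Take $n$ so large that $\sqrt{\rho_n}<\alpha$. For $y\notin G_n$ and $j\ne i$ we have $u_j(x_n+\rho_ny)<\sqrt{\rho_n}$, so this value is zero by Proposition~\ref{p:bounds}. Writing $z_n:=z_{n,i}$, we get
\begin{equation}\label{f:onephase}
u(x_n+\rho_ny)=\big(m_{n,i}+\sqrt{\theta_n\rho_n}\,z_n(y)\big)e_i\qquad\text{for a.e. }y\in B_1\setminus G_n .
\end{equation}

Second, let $z$ be the $L^2$ limit of $z_n$. By \eqref{f:scaled}, the jump part of $Dz_n$ has mass at most $C\theta_n^{1/2}\to0$, and $\|\nabla z_n\|_{L^2}\le1$. Therefore $z\in H^1(B_1)$, $\nabla z_n\rightharpoonup\nabla z$ in $L^2$, and $\|\nabla z\|_{L^2}\le1$. Call $r\in(0,1)$ \emph{good} if $\mu_\infty(\partial B_r)=0$; all but countably many radii are good. For good $r$,
\begin{equation}\label{f:lsc}
\int_{B_r}|\nabla z|^2\,dy\le\lim_n\mu_n(B_r)=\mu_\infty(B_r).
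\end{equation}

\smallskip\noindent\emph{Comparison.}
Let $r$ be good, and let $h\in H^1(B_1)$ be equal to $z$ outside $B_r$. Take $r<s<t<1$ and $\eta\in C_c^\infty(B_s;[0,1])$ with $\eta=1$ on $B_r$. Put $\zeta_n:=\eta h+(1-\eta)z_n$, and apply Lemma~\ref{l:comp} in $B_{s\rho_n}(x_n)\subset B_{t\rho_n}(x_n)$ to
\[
f(x_n+\rho_ny):=m_{n,i}+\sqrt{\theta_n\rho_n}\,\zeta_n(y).
\]
Since $\zeta_n=z_n$ outside $B_s$, we can use \eqref{f:onephase} there. Dividing by $\theta_n\rho_n^{d-1}$, we find
\[
\mu_n(B_r)\le\int_{B_t}|\nabla\zeta_n|^2\,dy+\frac{C}{\theta_n}\Hs(J_{\zeta_n}\cap B_t)+\frac{C}{t-s}\,\frac{|G_n|}{\theta_n}+C\,\frac{\rho_n}{\theta_n}.
\]
The last two terms tend to zero, by \eqref{f:bad} and the choice of the balls. In $B_r$ we have $\zeta_n=h\in H^1$. Outside $B_r$ we have $\zeta_n=\eta z+(1-\eta)z_n$. So by \eqref{f:scaled} the first two terms add up to at most
\[
\int_{B_r}|\nabla h|^2\,dy+3\int_{B_t\setminus B_r}\big(|\nabla z|^2+|\nabla\eta|^2|z-z_n|^2\big)\,dy+C\mu_n(B_t\setminus B_r).
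\]
Letting $n\to\infty$ gives
\[
\mu_\infty(B_r)\le\int_{B_r}|\nabla h|^2\,dy+3\int_{B_t\setminus B_r}|\nabla z|^2\,dy+C\mu_\infty(\overline B_t\setminus B_r).
\]
Now let $t\downarrow r$. Since $r$ is good, and in view of \eqref{f:lsc},
\[
\int_{B_r}|\nabla z|^2\,dy\le\mu_\infty(B_r)\le\int_{B_r}|\nabla h|^2\,dy .
\]

\smallskip\noindent\emph{Contradiction.}
We have shown that $z$ minimizes the Dirichlet integral in $B_r$ for every good $r$, so $z$ is harmonic in $B_1$. Choosing $h=z$ and using that $|\nabla z|^2$ is subharmonic, we get
\[
\lim_n\mu_n(B_r)=\int_{B_r}|\nabla z|^2\,dy\le r^d\int_{B_1}|\nabla z|^2\,dy\le r^d
\]
for every good $r$. For $r$ slightly larger than $1/2$, this contradicts \eqref{f:contra}.
\end{proof}

\begin{proposition}[\bf Essential closedness]\label{p:closed}
The set $R:=\{x\in D:\lim_{\rho\to0}\theta(x,\rho)=0\}$ is open. With $K:=D\setminus R$, we have
\[
\Hs(J\cap R)=0\qquad\text{and}\qquad\Hs(K\setminus J)=0 .
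\]
\end{proposition}

\begin{proof}
Let $\rho_0:=2^{1-d}\e^2$. We first show that
\begin{equation}\label{f:epsreg}
B_\rho(x)\subset D,\quad\rho\le\rho_0,\quad\theta(x,\rho)\le\e\qquad\Longrightarrow\qquad x\in R .
\end{equation}
We always have $\theta(x,\sigma)\le2^{d-1}\theta(x,\rho)$ for $\rho/2\le\sigma\le\rho$. Use this when $\theta(x,\rho)<\rho/\e$, and Lemma~\ref{l:decay} otherwise. In both cases
\[
\theta(x,\rho/2)\le\max\big\{\tfrac23\,\theta(x,\rho),\ 2^{d-1}\rho/\e\big\}\le\e .
\]
Iterating gives $\theta(x,2^{-n}\rho)\le(2/3)^{n-1}\e$, which proves \eqref{f:epsreg}.

If $x\in R$, choose $\rho\le\rho_0$ with $B_{2\rho}(x)\subset D$ and $\theta(x,2\rho)\le2^{1-d}\e$. Then $\theta(y,\rho)\le\e$ for all $y\in B_\rho(x)$, so $B_\rho(x)\subset R$ by \eqref{f:epsreg}. Thus $R$ is open.

Since $\Hs(J)<+\infty$, fact (d) with $\tau\to0$ gives $\mu(J\cap R)=0$. Then $\Hs(J\cap R)=0$ by \eqref{f:jump}.

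If $x\in K$, then $\theta(x,\rho)>\e$ for all small $\rho$, by \eqref{f:epsreg}. By (d), $\e\Hs(A)\le C\mu(A)$ for every Borel set $A\subset K$. Taking $A=K$ shows that $|K|=0$. As $\mu$ is absolutely continuous outside $J$, it follows that $\mu(K\setminus J)=0$. Taking $A=K\setminus J$ finishes the proof.
\end{proof}

\subsection{Identification of an optimal $k$-tuple and conclusion}

\begin{proposition}\label{p:cells}
There is $(\Om_1,\dots,\Om_k)\in\mathcal A(D)$ such that, for every $i$, we have $u_i=0$ a.e.\ outside $\Om_i$, $u_i\in H^1(\Om_i)\cap L^\infty(\Om_i)$, and $Q_{\Om_i}(u_i)\le\lambda_i$.
\end{proposition}

\begin{proof}
Since $\Hs(J\cap R)=0$, each $u_i$ belongs to $H^1(R)$. So does $\min\{u_i/\alpha,1\}=\1_{\{u_i>0\}}$. This function takes only the values $0$ and $1$, hence it is a.e.\ constant on each connected component of $R$. Let $\Om_i$ be the union of the components on which it equals $1$.

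These sets are open and pairwise disjoint, and $u_i=0$ a.e.\ outside $\Om_i$ because $|K|=0$. Moreover $\partial\Om_i\subset\partial R\subset K\cup\partial D$. By Proposition~\ref{p:closed}, $\partial\Om_i$ is contained in $J\cup\partial D$ up to an $\Hs$-null set. It is therefore countably $\Hs$-rectifiable and of finite measure, so $(\Om_1,\dots,\Om_k)\in\mathcal A(D)$.

At $\Hs$-a.e.\ $x\in\partial\Om_i\setminus J_{u_i}$, both traces of $u_i$ equal its approximate limit. Suppose this limit is positive, so that $\{u_i>0\}$ has density one at $x$. Then $x\notin\partial D$, since $D$ is Lipschitz. Also, every other $u_j$ has approximate limit $0$ at $x$, so $x\notin J$. Thus $x$ lies in the null set $K\setminus J$. Consequently $\partial\Om_i\setminus J_{u_i}$ contributes nothing to $Q_{\Om_i}(u_i)$, and $Q_{\Om_i}(u_i)\le Q(u_i)=\lambda_i$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{t:main}.}
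By Proposition~\ref{p:cells}, $\lambda_1(\Om_i,\beta)\le\lambda_i$ for every $i$. Let $(A_1,\dots,A_k)\in\mathcal A(D)$ consist of nonempty sets, and take any nonzero functions $w_i\in H^1(A_i)\cap L^\infty(A_i)$, extended by zero. By (e) and (a), the $k$-tuple $(|w_1|,\dots,|w_k|)$ lies in $\mathcal F(D)$, and $Q(|w_i|)\le Q_{A_i}(w_i)$. Hence
\[
\sum_{i=1}^k\lambda_1(\Om_i,\beta)\le\Lambda\le\sum_{i=1}^k\frac{Q_{A_i}(w_i)}{\int_{A_i}w_i^2\,dx}.
\]
Taking the infimum over the $w_i$ shows that $(\Om_1,\dots,\Om_k)$ solves $(P)$.\qed

\begin{remark}
As in \cite{BFG18}, the optimal cells can be taken connected. The last display with $A_i=\Om_i$ and $w_i=u_i$, together with the optimality just proved, shows that $u_i$ attains $\lambda_1(\Om_i,\beta)$. Let $U$ be a component of $\Om_i$, and write $u_i=u'+u''$ with $u':=u_i\1_U$. Since $u'u''=0$, on each side of $\partial\Om_i$ at most one of these two functions has a nonzero trace at $\Hs$-a.e.\ point. Hence $Q_{\Om_i}(u_i)=Q_{\Om_i}(u')+Q_{\Om_i}(u'')$, and so $u'$ also attains $\lambda_1(\Om_i,\beta)$. As $\partial U\subset\partial\Om_i$, the set $U$ is admissible and $\lambda_1(U,\beta)\le\lambda_1(\Om_i,\beta)$. We may therefore replace $\Om_i$ by $U$.
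\end{remark}

\end{document}
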